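# The WKB expansion of the monodromy generating function from one residue formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Korotkin and Del Monte computed the first three terms of the WKB expansion of the generating function of the monodromy map for $2\times2$ Fuchsian systems, using a different method for each term. We obtain all three terms together from one application of Riemann's bilinear relation. The proof needs no variational formulas, Fay identities, Bethe equations or theory of tau functions, and it works for every normalisation of the eigenvectors. It also corrects a coefficient and two signs in the printed constant term.

## 1. Introduction

The monodromy map of a Fuchsian system is symplectic [AM, H, KS]. Once symplectic potentials are chosen, it therefore has a generating function $\mathcal G$. The main result of Bertola, Korotkin and Del Monte [BKD, Theorems 3.1–3.3] gives the three coefficients in

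$$\mathcal G=\hbar^{-2}\mathcal G_{-2}+\hbar^{-1}\mathcal G_{-1}+\mathcal G_0+\dots$$

for $2\times2$ systems with any number of poles. To my knowledge theirs is the only proof. It treats each order separately.

- $\mathcal G_{-2}$ is found from normalised differentials of the third kind and the period matrix.
- $\mathcal G_{-1}$ rests on variational formulas for the Szegő kernel and on Fay's identities. This part was extended in [BKS], again using variational formulas.
- $\mathcal G_0$ is split into pieces. One needs the prime-form expression for the Bergman tau function. Another needs the Bethe equations and separate residue calculations for two kinds of moduli.

Related expansions for scalar equations without apparent singularities, also based on the Bergman tau function, are in [BK, Kl].

**What is new.** We keep the WKB differential whole and expand it about its moving poles. The bilinear relation then gives a short table of local terms. One of them cancels against the Kirillov–Kostant potential, and the others sum to an evident total differential. This is the whole integration (Sections 3 and 4). It gives Theorem 1, which holds for arbitrary eigenvectors and has a discriminant in place of the tau function.

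Section 5 translates the answer into the form given in [BKD] (Theorem 2). Section 6 proves the required asymptotics of the shear coordinates, which are only sketched in [BKD]. No result of [BKD] is used.

The formula for $\mathcal G_0$ is not correct as printed in [BKD]. We solve the same three equations under the same hypotheses and obtain the corrected formula. Section 7 lists the differences.

The tools are classical, and [BKD] also use the bilinear relation for parts of their calculation. Computing symplectic forms by residues is in the spirit of Krichever and Phong [KP]. The variables $(\lambda_j,\mu_j)$ below are the usual separated variables [Sk]. Section 6 combines the argument of Gaiotto, Moore and Neitzke [GMN] with the Liouville–Green estimate [O, Ch. 6].

## 2. Setting and results

### The system

Fix distinct points $z_1,\dots,z_{g+2}\in\mathbb C$, put $z_\infty=\infty$, and fix nonzero numbers $r_1,\dots,r_{g+2},r_\infty$. A sum $\sum_k$ without limits includes $k=\infty$. With $\sigma_3=\operatorname{diag}(1,-1)$, consider

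$$\hbar\Psi'=R\Psi,\qquad R=\begin{pmatrix}a&b\\c&-a\end{pmatrix}=\sum_{k=1}^{g+2}\frac{R_k}{z-z_k},\qquad R_k=r_kG_k\sigma_3G_k^{-1},\qquad \sum_{k=1}^{g+2}R_k=-r_\infty\sigma_3 .$$

Put $Z(z)=\prod_{k=1}^{g+2}(z-z_k)$ and write

$$Q_0:=a^2+bc=r_\infty^2\,\frac{\prod_{s=1}^{2g+2}(z-x_s)}{Z(z)^2},\qquad c=d_\infty\frac{\prod_{j=1}^{g}(z-\lambda_j)}{Z(z)},\qquad \mu_j=a(\lambda_j).$$

As in [BKD], we work on the generic locus where $d_\infty\ne0$ and the *special points* $z_k,\lambda_j,x_s$ are distinct. The normalisation of the eigenvectors is recorded by

$$d_k=(G_k)_{21}/(G_k)_{22},\qquad k=1,\dots,g+2.$$

The matrices $G_k$ depend holomorphically on a parameter in a small ball, with all $z_k$ and $r_k$ fixed. We write $\delta$ for the differential in this parameter at fixed $z$. "Constant" means independent of the parameter, and $\doteq$ is equality up to an additive constant.

Let $\mathcal C$ be the genus $g$ curve $\mu^2=Q_0(z)$, and let $v=\mu\,dz$. Label the two points $p^\pm$ over $p=z_k,\lambda_j$ so that $\operatorname{res}_{z_k^+}v=r_k$ and $\mu(\lambda_j^+)=\mu_j$.

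Cut $\mathcal C$ into a polygon along canonical loops $\mathfrak a_j,\mathfrak b_j$ with $\mathfrak a_j\circ\mathfrak b_j=1$. The loops avoid the special points and have constant projections to the $z$-sphere, so $\delta$ commutes with taking periods. Put

$$\langle\omega,\eta\rangle=\sum_{j=1}^g\Big(\oint_{\mathfrak a_j}\!\omega\oint_{\mathfrak b_j}\!\eta-\oint_{\mathfrak b_j}\!\omega\oint_{\mathfrak a_j}\!\eta\Big),\qquad A_j=\oint_{\mathfrak a_j}\!v,\qquad B_j=\oint_{\mathfrak b_j}\!v .$$

### The WKB differential

Let $\ell=c'/c$. For a vector solution $\Psi$, the function $f=\Psi_2\sqrt{\hbar/c}$ satisfies $f''=Qf$, where

$$Q=\hbar^{-2}Q_0+\hbar^{-1}Q_1+Q_2,\qquad Q_1=a\ell-a',\qquad Q_2=\tfrac14\ell^2-\tfrac12\ell' .$$

Let $S=(\mu'/\mu)'-\frac12(\mu'/\mu)^2$ be the Schwarzian derivative of $\int v$. The WKB differentials are $v_0=P_0\,dz$ and $v_1=P_1\,dz$, with

$$P_0=\frac{Q_1}{2\mu},\qquad P_1=\frac{Q_2+\frac12S-P_0^2}{2\mu}.$$

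Their sum $V=P\,dz=\hbar^{-1}v+v_0+\hbar v_1$ is odd under $\mu\mapsto-\mu$, and

$$P^2=Q+\tfrac12S+2\hbar P_0P_1+\hbar^2P_1^2. \tag{1}$$

### The two potentials

The Kirillov–Kostant and Goldman potentials are

$$\theta_{KK}=\frac1\hbar\sum_{k=1}^{g+2}r_k\operatorname{tr}\big(\sigma_3G_k^{-1}\delta G_k\big),\qquad \theta_G=\frac12\sum_{j=1}^g\big(\rho_{\mathfrak a_j}\delta\rho_{\mathfrak b_j}-\rho_{\mathfrak b_j}\delta\rho_{\mathfrak a_j}\big).$$

Here $\rho_\gamma$ are the homological shear coordinates of the monodromy. They are defined when $Q_0\,dz^2$ is saddle-free, meaning that no horizontal trajectory has both ends at zeros. In Section 6 we recall their definition and prove

$$\theta_G=\tfrac12\langle V,\delta V\rangle+O(\hbar),\qquad \hbar\to0^+. \tag{2}$$

Saddle-freeness is used only there. The generating function is defined by

$$\delta\mathcal G=\theta_G+2\pi i\,\theta_{KK}.$$

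This is the one-form integrated in [BKD]; see Section 7 for the sign.

### Regularised integrals

At a special point $p$ use the coordinate $u=z-p$, or $u=1/z$ if $p=\infty$. Expand an odd meromorphic differential as

$$\omega=\sum_n\omega[n]\,u^n\,\frac{du}{u}.$$

For $p=z_k,\lambda_j$ the expansion is taken at $p^+$, and $n\in\mathbb Z$. For $p=x_s$ we have $n\in\frac12+\mathbb Z$.

For $p=z_k,\lambda_j$, continue a primitive of $\omega$ from $p^-$ to $p^+$ inside the polygon. Near $p^\pm$ it equals

$$\phi^\pm\pm\Big(\omega[0]\log u+\sum_{n\neq0}\frac{\omega[n]}{n}u^n\Big). \tag{3}$$

The regularised integral from $p^-$ to $p^+$ is $I_p(\omega)=\phi^+-\phi^-$, as in [BKD]. If $\omega$ has constant residues, the choices of path and logarithms change it only by a constant. Set

$$M(\omega)=\sum_kr_kI_{z_k}(\omega),\qquad N(\omega)=\tfrac12I_\infty(\omega)+\tfrac12\sum_{j=1}^gI_{\lambda_j}(\omega).$$

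Finally, let $\Delta(x)=\prod_{s<t}(x_s-x_t)$ and $\Delta(\lambda)=\prod_{j<l}(\lambda_j-\lambda_l)$.

**Theorem 1.** *For every choice of the matrices $G_k$,*

$$\theta_G+2\pi i\,\theta_{KK}=\delta\big(\hbar^{-2}\mathcal G_{-2}+\hbar^{-1}\mathcal G_{-1}+\mathcal G_0\big)+O(\hbar),$$

*where*

$$\begin{aligned}
\mathcal G_{-2}&=-\pi i\,M(v),\\
\mathcal G_{-1}&=-\pi i\,\big(M(v_0)+N(v)\big)+2\pi i\sum_kr_k\log d_k,\\
\mathcal G_{0}&=-\pi i\,\big(M(v_1)+N(v_0)\big)+\pi i\log\frac{\Delta(x)^{1/6}\,\Delta(\lambda)}{\prod_j\mu_jZ(\lambda_j)} .
\end{aligned}$$

The first formula is Theorem 3.1 of [BKD]. To write the other two in the original form we need two definitions.

The *Bergman tau function* is defined, up to a constant factor, by [BKD, (B.3)]:

$$\delta\log\tau_B=\frac1{24\pi i}\Big\langle\frac{S\,dz}{\mu},\,\delta v\Big\rangle. \tag{4}$$

For the second definition, let $\mathcal A$ be the Abel map based at $\infty^-$ and $K$ the vector of Riemann constants. Put $q=\sum_j\mathcal A(\lambda_j^+)-K\in\mathbb C^g$. With $\Theta$ the theta function and $E$ the prime form, evaluated at $\infty^-$ in the coordinate $1/z$, set

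$$\psi_2(p)=\frac{\Theta(\mathcal A(p)-q)}{\Theta(q)\,E(p,\infty^-)\sqrt{dz(p)}},\qquad \psi_1=\frac{a+\mu}{c}\,\psi_2 .$$

Then $\psi=(\psi_1,\psi_2)^T$ satisfies $R\psi=\mu\psi$. In the *Szegő normalisation* of [BKD, Appendix A], the freedom of conjugating $R$ by diagonal matrices is used to make $\psi_1(\infty^+)$ constant. One then takes $G_k=\big(\psi(z_k^+),\psi(z_k^-)\big)$, with $\psi$ evaluated in the polygon.

**Theorem 2** (Theorems 3.2 and 3.3 of [BKD], the latter corrected).

*(a) In the Szegő normalisation, $\hbar\theta_{KK}=-\sum_jA_j\,\delta q_j$ and*

$$\mathcal G_{-1}\doteq\tfrac12\langle v,v_0\rangle-2\pi i\sum_jq_jA_j-\pi i\sum_jn_jB_j-\pi i\sum_jm_jA_j .$$

*The integers $n_j,m_j$ are given by (11) below. The cuts can always be placed so that $n_j=1$ and $m_j=j$, which gives the formula of [BKD].*

*(b) We have*

$$\mathcal G_0\doteq6\pi i\log\tau_B-F-\tfrac12\langle v_1,v\rangle,$$

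*where*

$$\frac F{\pi i}=N(v_0)+\log\frac{\prod_j\mu_jZ(\lambda_j)}{\Delta(\lambda)}-\sum_k\frac{I_{z_k}(v)}{4r_k},\qquad \log\tau_B\doteq\frac{\log\Delta(x)}{36}-\sum_k\frac{I_{z_k}(v)}{24\,r_k}.$$

## 3. The residue formula

We use Riemann's bilinear relation in its standard form. If $\eta$ and $d\Phi$ are meromorphic differentials on $\mathcal C$ with no poles on the cuts, and $\Phi$ is single-valued in the polygon, then

$$\langle d\Phi,\eta\rangle=2\pi i\sum\operatorname{res}(\Phi\,\eta). \tag{5}$$

**Lemma.** *Let $\omega,\eta$ be holomorphic families of odd meromorphic differentials with poles only over the special points. Suppose that $\omega$ has constant residues. Then*

$$\frac{\langle\delta\omega,\eta\rangle}{2\pi i}=\sum_p\Big(\eta[0]\,\delta I_p(\omega)+2\sum_{n\ne0}\frac{\eta[-n]\,\delta(\omega[n])}{n}-2\Big(\operatorname*{res}_{z=p}\frac{\omega\eta}{dz}\Big)\delta p\Big). \tag{6}$$

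*The sum is over the special points of the $z$-sphere. The first term is absent at $p=x_s$, and the last is absent at $p=z_k$.*

*Proof.* Let $\Phi$ be a primitive of $\omega$ in the polygon. Its branches differ by constants, so $\delta\Phi$ is a single-valued primitive of $\delta\omega$. Since $\delta u=-\delta p$, differentiating (3) gives, near $p^\pm$,

$$\delta\Phi=\delta\phi^\pm\pm\sum_{n\ne0}\frac{\delta(\omega[n])}{n}u^n-\frac{\omega}{dz}\,\delta p .$$

Multiply by $\eta$ and add the residues at $p^+$ and $p^-$. This gives the summand in (6).

At a branch point the same expansion holds with a single constant $\phi$. That constant contributes nothing, because $\eta$ has no residue there. The factor $2$ now arises because a small loop on $\mathcal C$ winds twice around $x_s$. Formula (5) completes the proof. ∎

## 4. Proof of Theorem 1

We apply (6) with $\omega=\eta=V$. Only the leading terms of $V$ at the special points are needed.

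**At $z_k$.** For finite $k$, both $\ell$ and $\mu'/\mu$ equal $-1/u+O(1)$. So $Q_1$ and $Q_2+\frac12S$ have at most simple poles, and $v_0,v_1$ are holomorphic.

At $\infty^+$ we have $a\sim\mu\sim-r_\infty/z$ and $\ell\sim-2/z$. Hence $P_0\sim-1/(2z)$, $Q_2=O(z^{-3})$ and $\frac12S-P_0^2=O(z^{-3})$. So $v_0$ has a simple pole with residue $\frac12$, and $v_1$ is holomorphic.

**At $\lambda_j$.** Write $\ell=1/u+\ell_j+O(u)$. The function $(a-\mu)/c$ is holomorphic at $\lambda_j^+$, so

$$Q_1=-c\,(a/c)'=-c\,(\mu/c)'+O(u).$$

It follows that

$$P_0=\tfrac12\Big(\ell-\frac{\mu'}{\mu}\Big)+O(u),\qquad P_1=-\tfrac14\Big(\frac{\ell}{\mu}\Big)'+O(1)=\frac1{4\mu_ju^2}+O(1).$$

Together with (1), this gives

$$V[-1]=\frac{\hbar}{4\mu_j},\qquad V[0]=\frac12,\qquad V[1]=\frac{\mu_j}\hbar+O(1),\qquad \operatorname{res}P^2dz=\frac{\mu_j}{\hbar}+\frac{\ell_j}2+O(\hbar).$$

**At $x_s$.** Write $Q_0=\alpha_s^2u\,(1+\kappa_su+\dots)$. Here $Q$ is holomorphic and

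$$S=-\frac5{8u^2}-\frac{\kappa_s}{4u}+O(1).$$

So the expansion of $V$ starts at $n=-\frac32$, with $V[-\frac12]=O(\hbar)$, $V[\frac12]=O(1)$ and

$$V[-\tfrac32]=-\frac{5\hbar}{32\alpha_s},\qquad V[\tfrac32]=\frac{\alpha_s}{\hbar}+O(1),\qquad \operatorname{res}P^2dz=-\frac{\kappa_s}8+O(\hbar).$$

**The sum.** All residues of $V$ are constant, so the Lemma applies. The middle term of (6) is

$$\sum_{n>0}\frac2n\big(V[-n]\,\delta(V[n])-V[n]\,\delta(V[-n])\big).$$

Modulo $O(\hbar)$, the three terms of (6) are therefore as follows.

| $p$ | first term | middle term | last term |
|---|---|---|---|
| $z_k\ne\infty$ | $\hbar^{-1}r_k\,\delta I_p(V)$ | $0$ | $0$ |
| $\infty$ | $(\hbar^{-1}r_\infty+\frac12)\,\delta I_p(V)$ | $0$ | $0$ |
| $\lambda_j$ | $\frac12\,\delta I_p(V)$ | $\delta\log\mu_j$ | $-(2\hbar^{-1}\mu_j+\ell_j)\,\delta\lambda_j$ |
| $x_s$ | $0$ | $-\frac5{12}\,\delta\log\alpha_s$ | $\frac14\kappa_s\,\delta x_s$ |

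The product formulas for $c$ and $Q_0$ give

$$\ell_j=\partial_{\lambda_j}\log\frac{\Delta(\lambda)}{\prod_lZ(\lambda_l)},\qquad \kappa_s=\partial_{x_s}\log\frac{\Delta(x)}{\prod_tZ(x_t)^2},\qquad \prod_s\alpha_s=\text{const}\cdot\frac{\Delta(x)}{\prod_sZ(x_s)} .$$

The product $\prod_sZ(x_s)$ is constant. Indeed, the leading coefficient of $Q_0$ at a finite pole $z_k$ gives $\prod_s(z_k-x_s)=r_k^2Z'(z_k)^2/r_\infty^2$. Thus the branch points contribute

$$\Big(-\frac5{12}+\frac14\Big)\,\delta\log\Delta(x)=-\frac16\,\delta\log\Delta(x).$$

By (2), $\theta_G$ is $-\pi i$ times the sum of the table, up to $O(\hbar)$:

$$\theta_G=\frac{2\pi i}{\hbar}\sum_j\mu_j\,\delta\lambda_j+\pi i\,\delta\Big(\log\frac{\Delta(x)^{1/6}\Delta(\lambda)}{\prod_j\mu_jZ(\lambda_j)}-\frac{M(V)}{\hbar}-N(V)\Big)+O(\hbar). \tag{7}$$

**The Kirillov–Kostant potential.** Let $a_k$ and $c_k\neq0$ be the residues of $a$ and $c$ at a finite pole $z_k$. The columns of $G_k$ are eigenvectors of $R_k$. So, up to a scalar factor that does not affect $\theta_{KK}$,

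$$G_k=\begin{pmatrix}a_k+r_k&a_k-r_k\\c_k&c_k\end{pmatrix}\begin{pmatrix}d_k&0\\0&1\end{pmatrix}.$$

Multiplying out gives

$$r_k\operatorname{tr}\big(\sigma_3G_k^{-1}\delta G_k\big)=\delta a_k-a_k\,\delta\log c_k+r_k\,\delta\log d_k .$$

The terms $\delta a_k$ sum to $-\delta r_\infty=0$. The rational form $a\,(\delta\log c)\,dz$ has residues $a_k\,\delta\log c_k$ at $z_k$, $-\mu_j\,\delta\lambda_j$ at $\lambda_j$, and $r_\infty\,\delta\log d_\infty$ at $\infty$. These residues sum to zero, so

$$\hbar\,\theta_{KK}=-\sum_j\mu_j\,\delta\lambda_j+\delta\sum_kr_k\log d_k . \tag{8}$$

In $\theta_G+2\pi i\,\theta_{KK}$ the terms $\sum_j\mu_j\,\delta\lambda_j$ of (7) and (8) cancel. Collecting powers of $\hbar$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

**(b)** Apply (6) with $\omega=v$ and $\eta=S\,dz/\mu$. At each $z_k^+$, including $\infty^+$, the form $\eta$ has a simple pole with residue $1/(2r_k)$. The points $\lambda_j$ contribute nothing. The point $x_s$ contributes $-\frac56\,\delta\log\alpha_s+\frac12\kappa_s\,\delta x_s$. By (4),

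$$-12\,\delta\log\tau_B=\frac{\langle\delta v,\eta\rangle}{2\pi i}=\delta\Big(\sum_k\frac{I_{z_k}(v)}{2r_k}-\frac13\log\Delta(x)\Big). \tag{9}$$

This is the stated formula for $\tau_B$.

Next, $v_1$ has no residues, so (5) applies to $\langle v_1,v\rangle$. The residues of $(\int v_1)\,v$ at $\lambda_j^\pm$ and $x_s$ are the constants $-\frac14$ and $\frac5{24}$. Hence

$$\langle v_1,v\rangle\doteq2\pi i\,M(v_1). \tag{10}$$

Substitute (9) and (10) into $6\pi i\log\tau_B-F-\frac12\langle v_1,v\rangle$. The terms $I_{z_k}(v)/r_k$ cancel, and what remains is $\mathcal G_0$ of Theorem 1.

**(a)** The $\lambda_j$ are distinct and finite, so the divisor $\sum_j\lambda_j^+$ is nonspecial and avoids $\infty^-$. By Riemann's vanishing theorem [F, Ch. I], it is exactly the zero divisor of $\Theta(\mathcal A(p)-q)$. In particular $\Theta(q)\neq0$. From the definition of $\psi_2$ we now read off the following.

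- It has simple zeros at $\lambda_j^+$ and $\infty^+$, behaves like $u^{-1/4}$ at $x_s$, and has no other zeros or singularities.
- Its value at $\infty^-$ is a nonzero constant.
- Its multipliers are $\pm1$ along $\mathfrak a_j$ and $\pm e^{2\pi iq_j}$ along $\mathfrak b_j$.

Put $w=d\log\psi_2-\frac12\,d\log(c/\mu)$. Its only poles are simple, with residues $\pm\frac12$ at $\lambda_j^\pm$ and $\infty^\pm$. So $w-v_0$ is holomorphic, and in particular $w$ is odd. Its periods have the form

$$\oint_{\mathfrak a_j}w=-\pi i\,n_j,\qquad \oint_{\mathfrak b_j}w=2\pi i\,q_j+\pi i\,m_j,\qquad n_j,m_j\in\mathbb Z. \tag{11}$$

The function $c/\mu$ only changes sign between the sheets, so $I_{z_k}(w)\doteq\log d_k$ for finite $k$. This also holds for $k=\infty$, because $\psi_2(\infty^-)$ is constant and $\psi_2=c\psi_1/(a+\mu)\sim\text{const}\cdot d_\infty/z$ at $\infty^+$.

Apply (6) with $\omega=w$ and $\eta=v$. Both have only simple poles, so there are no middle terms. Comparing with (8),

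$$\frac{\langle\delta w,v\rangle}{2\pi i}=\delta M(w)-\sum_j\mu_j\,\delta\lambda_j=\hbar\,\theta_{KK}.$$

By (11), the left side equals $-\sum_jA_j\,\delta q_j$. This is the first claim.

Both $w-v_0$ and $\delta v$ are holomorphic, so $\langle v_0,\delta v\rangle=\langle w,\delta v\rangle$ by (5). Taking the coefficient of $\hbar^{-1}$ in (2), we obtain

$$\delta\mathcal G_{-1}=\tfrac12\delta\langle v,v_0\rangle+\langle v_0,\delta v\rangle+\langle\delta w,v\rangle=\delta\Big(\tfrac12\langle v,v_0\rangle+\langle w,v\rangle\Big).$$

Inserting (11) gives the stated formula.

Finally, dragging a cut across $\lambda_1^+$, from one side or the other, changes one of the integers in (11) by $+1$ or $-1$. It does not affect $A_j$, $B_j$, $q$ or $G_k$. So any values of $n_j,m_j$ can be arranged. ∎

## 6. Shear coordinates and periods: proof of (2)

We first recall the definition of $\rho_\gamma$ [GMN, BS, BK]. Suppose that $Q_0\,dz^2$ is saddle-free at the centre of the parameter ball. Then $\operatorname{Re}r_k\ne0$, and the horizontal trajectories that avoid the zeros run from pole to pole and fill finitely many strips. One trajectory from each strip gives an ideal triangulation with one zero in each triangle.

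An edge $e$ is the diagonal of a quadrilateral $p_1p_2p_3p_4$. If sides are identified, we take the quadrilateral in the universal cover of the punctured sphere. Let $f_m$ be the recessive solution at $p_m$, that is, the Frobenius solution whose exponent has the larger real part. Continue it into the quadrilateral. Up to sign, the shear coordinate is the cross-ratio of Wronskians

$$X_e=\frac{W(f_1,f_2)\,W(f_3,f_4)}{W(f_2,f_3)\,W(f_4,f_1)} .$$

The points $\lambda_j$ affect only signs here, because $f=\Psi_2\sqrt{\hbar/c}$ and $\Psi$ is holomorphic at $\lambda_j$.

The boundary of the quadrilateral, pushed inwards at the corners, encloses two zeros. It therefore lifts to a cycle $\gamma_e$ on $\mathcal C$. We take the lift on which $\operatorname{Re}\int v$ increases from $p_1$ to $p_2$. The cycles $\gamma_e$ form a basis of the odd rational homology of $\mathcal C\setminus\{z_k^\pm\}$. One sets $\rho_{\gamma_e}=\log(\pm X_e)$ and extends linearly, with $\rho=0$ on even classes.

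**Proposition.** *As $\hbar\to0^+$, uniformly on a small parameter ball,*

$$X_e=\pm\exp\Big(\oint_{\gamma_e}V\Big)\big(1+O(\hbar^2)\big).$$

*Proof.* Each strip contains a continuum of trajectories, so we may choose edges that avoid all the $\lambda_j$. No analysis near the apparent singularities is then needed. We keep these curves fixed as the parameter varies.

Along an edge, endpoints included, $\hbar P/\mu=1+O(\hbar)$ by the expansions at $z_k$ in Section 4. The ratio of $\mu$ to its value at the centre of the ball is also uniformly close to $1$. Hence, for a suitable orientation, the real part of $\xi=\int V$ increases monotonically from $-\infty$ to $+\infty$ along the edge.

The substitution $f=P^{-1/2}y$ turns $f''=Qf$ into $y_{\xi\xi}=(1+\varepsilon)y$. Writing $\{\xi,z\}$ for the Schwarzian derivative and using (1),

$$\varepsilon V^2=\big(Q+\tfrac12\{\xi,z\}-P^2\big)dz^2=\tfrac12\big(\{\xi,z\}-S\big)dz^2-2\hbar\,v_0v_1-\hbar^2v_1^2 .$$

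The right side is $O(\hbar)$. It has at most simple poles at the endpoints, because both Schwarzians have leading term $du^2/(2u^2)$ there. Dividing by $V$, we see that $\varepsilon\,d\xi$ is holomorphic and $O(\hbar^2)$ along the edge, endpoints included. The ends of the edge are logarithmic spirals or rays in suitable local coordinates, so the edge has finite spherical length. Thus $\int|\varepsilon\,d\xi|=O(\hbar^2)$.

The function $y=e^\xi h$ is a solution if

$$h(\xi)=1+\int_{-\infty}^{\xi}\frac{1-e^{2(t-\xi)}}2\,\varepsilon(t)\,h(t)\,dt .$$

The fraction has modulus at most $1$, by monotonicity. Iteration therefore gives a solution with $h=1+O(\hbar^2)$, $h_\xi=O(\hbar^2)$, and $h\to1$ at the initial pole. So $P^{-1/2}e^{\xi}h$ is the recessive solution there. In the same way, the recessive solution at the final pole is $P^{-1/2}e^{-\xi}\tilde h$, with the same estimates for $\tilde h$. The Wronskian of the two is $-2+O(\hbar^2)$.

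Now continue $\xi$ around the quadrilateral, starting at $p_1$. Normalise $f_m\sim P^{-1/2}e^{\xi}$ at $p_1$ and $p_3$, and $f_m\sim P^{-1/2}e^{-\xi}$ at $p_2$ and $p_4$. Each normalisation holds on both sides of its corner, since the ratio of $f_m$ to this expression is holomorphic at $p_m$.

The Wronskians along the first three sides are then $\pm2+O(\hbar^2)$. On returning to $p_1$, the function $\xi$ has increased by $\oint_{\gamma_e}V$. Hence

$$W(f_4,f_1)=\exp\Big(-\oint_{\gamma_e}V\Big)\big(\pm2+O(\hbar^2)\big),$$

and the Proposition follows. ∎

Moving a cycle across $\lambda_j^\pm$ changes its $V$-period by $\pm\pi i$, and moving it across $x_s$ changes nothing. So $\rho_\gamma=\oint_\gamma V+O(\hbar^2)$ for $\gamma=\mathfrak a_j,\mathfrak b_j$, up to constants that come from signs and branches of logarithms. As in [BKD], the coordinates are normalised so that these constants vanish.

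The errors are holomorphic in the parameter, so Cauchy's estimate allows us to differentiate them. Since the periods are $O(\hbar^{-1})$, formula (2) follows.

## 7. Comparison with the printed statement

Numbering refers to the arXiv text of [BKD].

**Ranges of summation.** The sums over finite poles in $\theta_{KK}$ and $\mathcal G_{-2}$ are printed with upper limit $g$. They should run to $g+2$.

**The sign of $\theta_{KK}$.** In [BKD] the definition reads $\delta\mathcal G=\theta_G-2\pi i\,\theta_{KK}$, and Section 3 there substitutes $\hbar\theta_{KK}=+\sum_jA_j\,\delta q_j$. That identity holds for the vector $q$ of their Appendix A, which is minus the vector $q$ of their Section 3 and of this paper. The two signs cancel. In both papers the form integrated is

$$\theta_G-2\pi i\,\hbar^{-1}\sum_jA_j\,\delta q_j .$$

**The constant term.** The printed formula is

$$-12\pi i\log\tau_B+\widetilde F-\tfrac12\langle v_1,v\rangle,\qquad \widetilde F=F-2\pi i\log\prod_j\mu_j .$$

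By Theorem 2(b), the coefficient $-12\pi i$ must be $6\pi i$, and $\widetilde F$ must be $-F$. The explicit solution of (4) is also the one in Theorem 2(b). In particular, the exponent of $\Delta(x)$ is $1/36$ rather than $5/144$.

The following check, independent of the Lemma, shows that the discrepancy is not a matter of convention. Fix the curve and the cuts, and let $\lambda_1\to x_1$. The periods of $v,v_0,v_1$ remain holomorphic in $\mu_1$ at $\mu_1=0$, so $\mathcal G_0$ must remain bounded.

In the coordinate $t=\sqrt{z-x_1}$, the points $\lambda_1^\pm$ are $t=\pm t_1$, with $t_1$ comparable to $\mu_1$. Near $t=0$ the form $v_0$ equals $\frac12\,d\log\frac{t-t_1}{t+t_1}$ plus a bounded form. This gives $N(v_0)=-\log\mu_1+O(1)$. So $F$ stays bounded, as required, while $\widetilde F$, and with it the printed formula, diverges.
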